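\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[4]

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lessapprox}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
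\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Dynamics of Multiple Vortices for the Shallow Water Equation with Positive Froude Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct classical solutions of the shallow water equation over a variable bottom, with Froude number $Fr>0$, whose vorticity is carried by $m$ moving cores of radius $O(\ep)$ and of arbitrary signs. The only restriction on the parameters is $Fr\le\ep^p$ for some $p>2$. The solutions remain classical for times of order one, that is, for about $\ep^{-2}$ rotations of the cores, and the cores follow a Kirchhoff--Routh law. Over a flat bottom this yields the point vortex dynamics for a compressible Euler equation. Over a sloping bottom it yields Richardson's law together with its correction of order one.

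Multiple vortices for the lake model, in which $Fr=0$, were constructed by D. Cao and Z. Liu \cite{CL} in the stationary case.
\end{abstract}

\section{Introduction and Main Results}

Let a layer of ideal fluid fill a basin with vertical walls over a smooth, bounded, simply connected domain $\Om\subset\R^2$. Let $b\in C^\infty(\bar\Om)$, $b>0$, be the depth at rest, $v$ the horizontal velocity and $\rho=b+Fr^2h$ the actual depth. The Froude number $Fr$ compares the speed of the fluid with that of gravity waves. Motions that are long compared with the depth obey the shallow water equation
\begin{equation}\label{sw}
\begin{cases}
\pa_t\rho+\dv(\rho v)=0,&\text{in }\Om,\\
\pa_tv+(v\cdot\nabla)v=-\nabla h,&\text{in }\Om,\\
v\cdot n=0,&\text{on }\pa\Om.
\end{cases}
\end{equation}
For $b\equiv1$ this is the isentropic Euler system with pressure $\rho^2/2$ and Mach number $Fr$. We write $x^\perp=(-x_2,x_1)$, $\nabla^\perp=(-\pa_2,\pa_1)$ and $\om=\curl v$, so that $(v\cdot\nabla)v=\om v^\perp+\nabla|v|^2/2$.

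Setting $Fr=0$ gives the lake model, in which $\dv(bv)=0$. Stationary vortices for it were found by De Valeriola and Van Schaftingen \cite{DV}, and multiple ones by Cao and Liu \cite{CL}. Richardson \cite{R} predicted that a vortex of radius $\ep$ travels along the level lines of $b$ at a speed of order $|\ln\ep|$. This was proved, for times of order $1/|\ln\ep|$, by Dekeyser and Van Schaftingen \cite{DeV} for one vortex and by Hientzsch, Lacave and Miot \cite{HLM} for several. For constant $b$ the model is the incompressible Euler equation. There the point vortex dynamics was justified by Marchioro and Pulvirenti \cite{MP}, and solutions with a precise description of the cores were built by D\'avila, del Pino, Musso and Wei \cite{DPMW}. Longer times are treated in \cite{Me,CW}.

In all these works gravity waves are absent. For $Fr>0$ the system is hyperbolic and classical solutions may break down. Vortices in a compressible fluid have been studied by formal expansions and numerically \cite{BEY,MoP}, and they can be destabilized by the waves they radiate \cite{BM,Fo}. The theory of the incompressible limit \cite{KM,Sch} applies to a fixed vortex as $Fr\to0$. Its estimates, however, contain the factor $\exp(C\int\|\nabla v\|_\infty dt)$, which is $\exp(C\ep^{-2})$ for cores of radius $\ep$. It therefore requires $Fr$ to be exponentially small. We know of no rigorous derivation of vortex dynamics from \eqref{sw} beyond that range.

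The aim of this paper is to give one for $Fr\le\ep^p$, $p>2$. Let $G$ be the Dirichlet Green function of $-\dv(b^{-1}\nabla)$ in $\Om$. The lake velocity with vorticity $\om$ is $\bK\om=-b^{-1}\nabla^\perp\int G(\cdot,x')\om(x')dx'$. The substitution $\psi=\sqrt b\,\psi'$ turns the operator into a Schr\"odinger operator, so Hadamard's construction \cite[\S17.4]{Ho} gives
\begin{equation}\label{green}
G(x,x')=G_1(x,x')\ln\frac1{|x-x'|}+G_0(x,x'),\qquad
G_1=\frac{\sqrt{b(x)b(x')}}{2\pi}+O(|x-x'|^2),
\end{equation}
with symmetric $G_0,G_1\in C^\infty(\Om\times\Om)$.

Let $D_r=\{y\in\R^2:|y|<r\}$. Fix radial profiles $f_1,\dots,f_m\in C_c^\infty(D_1)$ such that $\Gamma_i=\int f_i\ne0$ and $f_i/\Gamma_i$ is non-increasing in $|y|$. Put $L=|\ln\ep|$ and $c_i=-\Gamma_i^{-2}\iint\ln|y-y'|f_i(y)f_i(y')\,dydy'$. For $Z=(z_1,\dots,z_m)$ with distinct $z_i\in\Om$, write $b_i=b(z_i)$ and
\[
\cH_\ep(Z)=\sum_{i=1}^m\frac{\Gamma_i^2b_i}{4\pi}\Big(L+c_i+\frac12\ln b_i\Big)
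+\frac12\sum_{i=1}^m\Gamma_i^2G_0(z_i,z_i)+\sum_{i<l}\Gamma_i\Gamma_lG(z_i,z_l).
\]

\begin{thm}\label{Th1}
Let $\cK$ be a compact set of such configurations, and let $p>2$, $T>0$, $k\ge4$ and $\de\in(0,1)$. There is $\ep_0>0$ with the following property. For $0<\ep<\ep_0$, $0<Fr\le\ep^p$ and $Z^0\in\cK$, there are a curve $Z:[0,T_\ep]\to\cK$ with $Z(0)=Z^0$, where either $T_\ep=T$ or $Z(T_\ep)\in\pa\cK$, and a classical solution $(h,v)\in C([0,T_\ep];H^k(\Om))$ of \eqref{sw}, such that on $[0,T_\ep]$:

\noindent{\rm(i)} the centers satisfy
\[
\Big|\dot z_i+\frac{1}{\Gamma_ib_i}\nabla^\perp_{z_i}\cH_\ep(Z)\Big|\le\ep^{1-\de};
\]
{\rm(ii)} the vorticity is supported in the discs $B(z_i,2\ep/\sqrt{b_i})$, its integral over the $i$-th disc is $\Gamma_i$, and
\[
\Big|\ep^2\om(t,x)-\sum_{i=1}^mb_if_i\Big(\frac{\sqrt{b_i}\,(x-z_i)}{\ep}\Big)\Big|\le\ep^{1-\de};
\]
{\rm(iii)} $\|\rho-b\|_{L^\infty}+\|v-\bK\om\|_{L^2}\le\ep^2$, and $\|\nabla^jv\|_{L^\infty}\le\ep^{-1-j-\de}$ for $j\le k-2$.
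\end{thm}

The next theorem identifies the limiting motions.

\begin{thm}\label{Th2}
Let $0<Fr\le\ep^p$ with $p>2$, and let $\ep$ be small. The solutions of Theorem \ref{Th1} can be chosen as follows.

\noindent{\rm(a)} Let $b\equiv1$, and let $Z^*$ solve the point vortex system $\Gamma_i\dot z_i=-\nabla_{z_i}^\perp\cH_\ep$ on $[0,T]$. Then the solution exists on $[0,T]$ and $|Z-Z^*|\le\ep^{1-\de}$.

\noindent{\rm(b)} Let $Z^*$ solve Richardson's system $\dot z_i=-\frac{\Gamma_i}{4\pi}\nabla^\perp\ln b(z_i)$ on $[0,T]$, with distinct $z_i\in\Om$. Then the solution exists on $[0,T/L]$ and $|Z(t)-Z^*(Lt)|\le C/L$.

\noindent{\rm(c)} Suppose that the $z_i^0$ lie on pairwise disjoint components of level sets of $b$ that do not meet $\pa\Om$. Then the solution exists up to a time $T_0>0$ independent of $\ep$. If $m=1$, then $T_0$ is arbitrary.
\end{thm}

\begin{rem}
The condition $Fr\ll\ep^2$ says that a gravity wave crosses the basin in less time than a core needs to turn once. At $Fr\sim\ep^2$ the oscillations of the cores can resonate with the lowest modes of the basin, and our method stops. We do not claim that the conclusion fails there. As in \cite{DPMW}, the initial data are prepared, although they may be perturbed by a power of $\ep$ (Theorem \ref{Th5.1}). The flux through $\pa\Om$ that is present in \cite{CL,DV} is not treated here.
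\end{rem}

We prove these theorems in the variables of the cores. Put $\sigma=\min(p-2,1)$ and $M=Fr/\ep\le\ep^{1+\sigma}$. Replacing $(x,t,v,h)$ by $(\ep x,\ep^2t,v/\ep,h/\ep^2)$ turns \eqref{sw} into
\begin{equation}\label{ssw}
\pa_t\rho+\dv(\rho v)=0,\qquad \pa_tv+\om v^\perp+\nabla\Big(h+\frac{|v|^2}2\Big)=0,\qquad \rho=b+M^2h
\end{equation}
in $\Om_\ep=\Om/\ep$, with $v\cdot n=0$ on the boundary. Here $b$ stands for $b(\ep x)$, while $Z$ keeps its original scale. The time interval is now $[0,T\ep^{-2}]$.

We first build approximate solutions with an error as small as any power of $\ep$. The main task is then to show that perturbations grow at a rate $O(\ep^2L)$, so that only a power of $\ep$ is lost. A direct energy estimate gives the rate $O(1)$. We split a perturbation into a vortical part and a wave. The vortical part is controlled by a quadratic form of Arnold's type. The wave is slaved to it by an expansion in powers of $M/\ep=Fr/\ep^2$, and what remains has an almost conserved energy.

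Several ingredients have antecedents. Expansions of high order around a vortex are used in \cite{Ga,DPMW}. The coercivity in Lemma \ref{lA} goes back to Arnold \cite{Ar} and is studied in detail by Gallay and \v Sver\'ak \cite{GS}. The removal of fast waves is in the spirit of Kreiss \cite{Kr}, and the use of time derivatives in a bounded domain follows \cite{BdV,Sch}.

Section 2 constructs the approximate solutions. Section 3 reduces the linearized problem to its vortical part and estimates it. The main results are proved in Section 4, and Section 5 adds two consequences. Auxiliary estimates are collected in Section 6.

\section{Approximate Solutions}

We write $\|\cdot\|_j$ for $H^j$ norms and $\|\cdot\|=\|\cdot\|_0$. The notation $A\lesssim B$ means $A\le CB$. The notation $A\la B$, or $A=O_*(B)$, means $|A|\le C_\de\ep^{-\de}B$ for every $\de>0$. All constants are independent of $\ep$ and $M$. A large exponent $\nu$ will measure the accuracy of the approximation. The constants in $\la$ and the threshold $\ep_0$ may depend on $\nu$, but those in $\lesssim$ and the exponents $C,C_1,C_2$ do not.

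Let $\bQ$ be the orthogonal projection of $L^2(\Om_\ep,b\,dx)^2$ onto gradients, and $\bP=I-\bQ$. Write $\bQ J=\nabla\bN J$ with $\int\bN J=0$. We keep the symbol $\bK$ for the rescaled operator. Since $\Om$ is simply connected, $\bP J=\bK\curl J$. The transpose of $\bK$ is denoted by $\bK^*$. Let $\cO$ be the union of the discs with centers $z_i/\ep$ and radius $4/\min\sqrt b$. Estimates for these operators are given in Lemma \ref{lell}.

On $D_2$, let $\pa_\theta=y^\perp\cdot\nabla$, and let $\Pi$ subtract the angular mean. Note that $y\cdot\nabla^\perp=-\pa_\theta$, and that $\pa_\theta^{-1}$ is bounded in every $H^j$ on the range of $\Pi$. With $N=-\frac1{2\pi}\ln|\cdot|$, define smooth radial functions $w_i,\Lambda_i^0$ and operators $A_i^0$ by
\[
\nabla f_i=-w_iy,\qquad \nabla(N*f_i)=-\Lambda_i^0y,\qquad A_i^0g=\Lambda_i^0g-N*(w_ig).
\]
Then $\Gamma_iw_i\ge0$ and $\Gamma_i\Lambda_i^0>0$ on $\bar D_2$.

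The approximate solutions depend smoothly on $Z$, which ranges over a compact neighborhood of $\cK$. For $F=F(Z)$ or $F(Z,y)$ put $|F|_j=\sup_Z\sum_{|\alpha|\le j}\|\pa_Z^\alpha F\|_j$. For $F(Z,x)$ we use coordinates that follow the vortices. Cover the set of $Z$ by finitely many small balls. On the ball with center $Z^*$, choose diffeomorphisms $\mathsf T_Z$ of $\bar\Om$, smooth in $Z$, which are the identity near $\pa\Om$ and the translation by $z_i-z_i^*$ near $z_i^*$. Then apply the previous definition to $F(Z,\mathsf T_Z(\ep x)/\ep)$. These are algebra norms for $j\ge2$, uniformly in $\ep$, and
\begin{equation}\label{dZ}
|\ep\pa_ZF|_j\lesssim|F|_{j+1}.
\end{equation}

\begin{prop}\label{papp}
For every $\nu$ and all small $\ep$ there are $V(Z)\in\R^{2m}$, fields $h,v$ on $\Om_\ep$, embeddings $X_i(Z,\cdot):D_3\to\cO$ and radial functions $\Lambda_i(Z,\cdot)$ with the following properties. Put
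\[
\cD=\ep V\cdot\pa_Z,\qquad\rho=b+M^2h,\qquad\zeta=\sum_if_i\circ X_i^{-1},\qquad\om=\rho\zeta .
\]
{\rm(a)} $\int h=0$, $\curl v=\om$, $v\cdot n=0$, $\cD\rho+\dv(\rho v)=0$ and $(\rho\circ X_i)\det\nabla X_i=1$.

\noindent{\rm(b)} The fields
\[
R=\cD v+\om v^\perp+\nabla\Big(h+\frac{|v|^2}2\Big),\qquad W_i=(\nabla X_i)^{-1}(v\circ X_i-\cD X_i)\ \text{ on }D_2
\]
satisfy $|R|_j+|W_i-\Lambda_iy^\perp|_j\la\ep^{\nu+2}$ for all $j$.

\noindent{\rm(c)} For all $j$, $|h|_j+|v|_j\la1$, $|v-\bK\om|_j\la M^2$ and
\[
|V|_j+\Big|X_i-\frac{z_i}\ep-\frac y{\sqrt{b_i}}\Big|_j+|\Lambda_i-b_i\Lambda_i^0|_j\la\ep .
\]
\end{prop}

\begin{proof}
Step 1. The ansatz. The unknown is $U=(\chi,V,h)$, where $\chi_i(Z,\cdot)\in C^\infty(\bar D_2)$, $\Pi\chi_i=\chi_i$, $\int w_i\,y\,\pa_\theta\chi_i=0$ and $\int h=0$. Put $[U]_j=|\chi|_j+|V|_j+\ep|h|_j$, and call $U$ admissible if $[U]_j\la\ep$ for all $j$.

Extend $\chi_i$ to a function supported in $D_3$ by a fixed linear operator that is bounded in every $H^j$. Let $S_i$ be the time one map of $\nabla^\perp\chi_i$; it preserves area. Define $\bar X_i(y)=(x_1,x_2)$ by
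\[
x_1=\frac{z_{i,1}}\ep+\frac{y_1}{\sqrt{b_i}},\qquad\int_{z_{i,2}/\ep}^{x_2}\rho(x_1,\tau)\,d\tau=\sqrt{b_i}\,y_2,
\]
and put $X_i=\bar X_i\circ S_i$. This defines $\om$. Set $v=\bK\om+\nabla\phi$, where
\begin{equation}\label{phi}
\dv(\rho\nabla\phi)=-M^2\big(\cD h+\dv(h\bK\om)\big),\qquad\pa_n\phi=0,\qquad\int\phi=0 .
\end{equation}
Then (a) holds. The map $X_i$ carries $dy$ to $\rho\,dx$, which is conserved by $\cD+v\cdot\nabla$. Hence $\dv W_i=0$, and $W_i=-\nabla^\perp\Psi_i$ for some $\Psi_i$.

Let $h^\sharp$ be $-\bN(\om v^\perp)-\cD\phi-|v|^2/2$ minus its mean. Then
\begin{equation}\label{res}
R=\bK\big(\cD\om+\dv(\om v)\big)+\nabla(h-h^\sharp),\qquad
\cD\om+\dv(\om v)=-\rho\sum_i(w_i\pa_\theta\Psi_i)\circ X_i^{-1}.
\end{equation}
So it suffices to make $\Pi\Psi_i$ and $h-h^\sharp$ small.

Step 2. Expansion. Say that a quantity $E(U)$ is of type $(\alpha,\beta)$ if, for all admissible $U,U'$ and all $j$,
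\[
|E(U)|_j\la\alpha,\qquad|E(U)-E(U')|_j\la\beta\,[U-U']_{j'}\quad\text{for some }j'=j'(j).
\]
Thus $\rho-b$ is of type $(M^2,M^2/\ep)$, and $M^2/\ep\le\ep$. By Taylor's formula,
\[
X_i-\frac{z_i}\ep-\frac{y+\nabla^\perp\chi_i}{\sqrt{b_i}}\quad\text{is of type }(\ep,\ep),\qquad\cD X_i-V_i\quad\text{is of type }(\ep^2,\ep).
\]
By Lemma \ref{lell}, $\om$ and $\bK\om$ are of type $(1,1)$. By \eqref{dZ}, $\cD h$ is of type $(\ep,1)$. In \eqref{phi} we move $(\rho-b)\nabla\phi$ to the right, absorb it, and lose one factor $\ep^{-1}$ on the term $\cD h$. This shows that $\nabla\phi$ is of type $(M^2,M^2/\ep)$. By Poincar\'e's inequality and \eqref{dZ}, so is $\cD\phi$. Therefore
\begin{equation}\label{hsharp}
\ep h^\sharp\ \text{ is of type }(\ep,\ep).
\end{equation}

For $\eta=(\eta_1,\dots,\eta_m)$ supported in $D_2$, put
\[
(\cG\eta)_i(y)=\sum_l\int G(\ep X_i(y),\ep X_l(y'))\eta_l(y')\,dy' .
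\]
Since $\det\nabla X_i=1/\rho$, the function $q=\rho\sum_l\eta_l\circ X_l^{-1}$ satisfies
\begin{equation}\label{pull}
(\nabla X_i)^{-1}(\bK q)\circ X_i=-\Big(\frac\rho b\circ X_i\Big)\nabla^\perp(\cG\eta)_i .
\end{equation}
We expand $\cG f$ by \eqref{green}. In the singular integral put $y'=y+y''$ and use
\[
\ln|X_i(y')-X_i(y)|=\ln|y''|+\ln\Big|\int_0^1\nabla X_i(y+\tau y'')\frac{y''}{|y''|}\,d\tau\Big| .
\]
All derivatives in $y$, $Z$ and $U$ then fall on smooth factors. The terms with $l\ne i$, the term $G_0$ and the variation of $G_1$ are constant in $y$ up to errors of type $(\ep,\ep)$. Up to such errors, $(\cG f)_i$ is a constant plus $b_i\int N(S_i(y)-S_i(y'))f_i(y')dy'$. The part of this integral that is linear in $\chi_i$ equals
\[
\nabla^\perp\chi_i\cdot\nabla(N*f_i)-N*(\nabla^\perp\chi_i\cdot\nabla f_i)=A_i^0\pa_\theta\chi_i ,
\]
and the quadratic remainder is of type $(\ep^2,\ep)$. Adding the contribution of $-\cD X_i$, we get, modulo constants,
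\begin{equation}\label{Psi}
\Psi_i=b_iN*f_i+\mathcal L_i(\chi,V)+\mathcal R_i(U),\qquad\mathcal L_i(\chi,V)=b_iA_i^0\pa_\theta\chi_i-\sqrt{b_i}\,V_i^\perp\cdot y,
\end{equation}
where $\mathcal R_i$ is of type $(\ep,\ep)$.

Step 3. Iteration. By Lemma \ref{lA}, $\mathcal L$ has an inverse on the range of $\Pi$ which is bounded in every norm $|\cdot|_j$. Put $U_0=0$ and
\[
U_{n+1}=\big(-\mathcal L^{-1}\Pi\mathcal R(U_n),\,h^\sharp(U_n)\big).
\]
By \eqref{hsharp} and \eqref{Psi}, each $U_n$ is admissible and $[U_{n+1}-U_n]_j\la\ep^{n+1}$. For $U=U_n$ this gives $|\Pi\Psi_i|_j+|h-h^\sharp|_j\la\ep^n$. Take $n\ge\nu+2$ and define $\Lambda_iy^\perp=-\nabla^\perp(I-\Pi)\Psi_i$. Then (b) follows from \eqref{res}, and (c) from Step 2.
\end{proof}

The field $V$ is computed in Proposition \ref{pV}. In particular $|V|_1\lesssim\ep L$. From now on $Z=Z(t)$ solves $\dot Z=\ep V(Z)$ and stays in $\cK$ on an interval $[0,t_\ep]$ with $t_\ep\le T\ep^{-2}$. Then $\cD=\pa_t$, and \eqref{dZ} gives
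\begin{equation}\label{slow}
\|\pa_t^l(h,v,\om,\zeta)\|_j\la\ep^l,\qquad\|\rho-b\|_j\la M^2\qquad\text{for all }j,l .
\end{equation}

\section{The Reduction}

We look for a solution of \eqref{ssw} of the form $(h+s/M,\,v+u)$. The linear part of the equation for $(s,u)$ is
\begin{equation}\label{lin}
\begin{cases}
M\pa_ts+\dv\mu=M\Upsilon_1,&\mu=\rho u+Msv,\\
\pa_tu+Y+\nabla(s/M+v\cdot u)=\Upsilon_2,&Y=(\curl u)v^\perp+\om u^\perp,
\end{cases}
\end{equation}
with $u\cdot n=0$ and $\int s=0$. The goal of this section is Proposition \ref{plin}.

We begin with the vortical modes. Let $H$ be the space of $g=(g_1,\dots,g_m)$ with $g_i\in L^2(|w_i|dy)$ and $\Pi g_i=g_i$. Put
\[
\langle g,g'\rangle=\sum_i\int w_ig_ig_i',\qquad Ag=\Lambda g-\Pi\cG(wg).
\]
For this pairing $A$ is symmetric and $\pa_\theta$ is skew.

\begin{lem}\label{lvort}
There is a quadratic form $\cN_t$ on $H$, with $\|g\|_H^2\lesssim\cN_t(g)\lesssim\|g\|_H^2$, such that every solution of $\pa_tg+\pa_\theta Ag=F$ satisfies
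\[
\frac d{dt}\cN_t(g)\lesssim\ep^2L\|g\|_H^2+\|g\|_H\|F\|_H .
\]
\end{lem}

\begin{proof}
By \eqref{green} and Proposition \ref{papp}(c), the $(i,l)$ entry of the kernel of $\cG$ is the sum of $\de_{il}b_iN(y-y')$, a constant, and a term $O_*(\ep)(1+|\ln|y-y'||)$. This expansion can be differentiated in $Z$, and the constants do not contribute to $A$. Hence, as operators on $H$,
\begin{equation}\label{Aexp}
A={\rm diag}(b_iA_i^0)+O_*(\ep),\qquad\|\pa_tA\|\lesssim\ep|V|\lesssim\ep^2L .
\end{equation}
Since $\langle Ag,\pa_\theta Ag\rangle=0$, the form $\langle Ag,g\rangle$ obeys the required differential inequality. It fails to be coercive only along the translations, which we now treat.

For each of the $2m$ coordinates of $Z$ put $\pa_\alpha=\ep\pa_{Z_\alpha}$, and on each disc $D_2$ put
\[
\xi_\alpha=(\nabla X)^{-1}\pa_\alpha X,\qquad e_\alpha=y\cdot\xi_\alpha .
\]
Up to $O_*(\ep)$, the $e_\alpha$ are the functions $\sqrt{b_i}\,y_1$ and $\sqrt{b_i}\,y_2$ on a single disc. Differentiate $v\circ X=\cD X+(\nabla X)W$ by $\pa_\alpha$, and subtract the derivative of the same identity along $\xi_\alpha$. Since $|\pa_\alpha V|\lesssim\ep^2L$, we find
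\begin{equation}\label{curv}
\pa_t\xi_\alpha+W\cdot\nabla\xi_\alpha-\xi_\alpha\cdot\nabla W+\pa_\alpha W=(\nabla X)^{-1}(\pa_\alpha v)\circ X+O(\ep^2L).
\end{equation}
We have $(\pa_\alpha\zeta)\circ X=we_\alpha$ and $\pa_\alpha\rho=O_*(M^2)$. By \eqref{pull} and Proposition \ref{papp}(c), the first term on the right is $-\nabla^\perp\cG(we_\alpha)+O_*(M^2)$. Also $\dv\xi_\alpha=-(\pa_\alpha\rho/\rho)\circ X$, so the angular mean of $e_\alpha$ is $O_*(M^2)$. Take the scalar product of \eqref{curv} with $y$, use Proposition \ref{papp}(b), and apply $\Pi$. As $M^2\le\ep^{2+2\sigma}$,
\[
\|\pa_t\Pi e_\alpha+\pa_\theta A\Pi e_\alpha\|_H\lesssim\ep^2L .
\]
By the symmetry of $A$, it follows that
\[
\Big|\frac d{dt}\langle g,\pa_\theta^{-1}\Pi e_\alpha\rangle\Big|\lesssim\ep^2L\|g\|_H+\|F\|_H .
\]
Put $\cN_t(g)=\langle Ag,g\rangle+\sum_\alpha\langle g,\pa_\theta^{-1}\Pi e_\alpha\rangle^2$. It is coercive by \eqref{Aexp} and Lemma \ref{lA}.
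\end{proof}

Next we split a solution of \eqref{lin}. Put
\[
\nabla\varphi=\bQ u,\qquad a=(s,\nabla\varphi),\qquad\xi=\frac b\rho\nabla\vartheta,\quad\text{where }\dv(b\nabla\vartheta)=-Ms,\ \ \pa_n\vartheta=0 .
\]
The field $\xi$ is a displacement of the fluid that produces the change of depth $Ms$. We remove its effect from the vorticity by setting
\[
\varpi=\curl u+\dv(\om\xi).
\]
Then
\begin{equation}\label{split}
u=u[a]+\bK\varpi,\qquad u[a]=\nabla\varphi-\bP(\om\xi^\perp).
\end{equation}
The first equation of \eqref{lin} gives $\pa_t(\rho\xi)=b\bQ(\mu/b)+b\nabla\vartheta'$, where $\dv(b\nabla\vartheta')=-M\Upsilon_1$. So Lemma \ref{lell} and \eqref{slow} yield
\begin{equation}\label{xi}
\|\xi\|_{H^{j+1}(\cO)}\la M\|s\|_j,\qquad
\|\pa_t\xi-\nabla\varphi\|_{L^2(\cO)}\la M\|s\|+M^2\|u\|+M\|\Upsilon_1\| .
\end{equation}
The next lemma concerns a pure wave, that is, the case $\varpi=0$.

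\begin{lem}\label{lwave}
There is a quadratic form $E_t$, with $\|a\|^2\lesssim E_t(a)\lesssim\|a\|^2$, with the following property. Suppose that $a$ and $u=u[a]$ satisfy the first equation of \eqref{lin} and the projection of the second by $\bQ$. Then
\[
\Big|\frac d{dt}E_t(a)\Big|\la M\ep\|a\|^2+\|a\|\|\Upsilon\| .
\]
\end{lem}

\begin{proof}
Below, ``small'' means bounded as the right side of this inequality. Note that $M^2\le M\ep$. Let
\[
E^0=\frac12\int\rho|u|^2+2Ms\,v\cdot u+s^2,\qquad\beta=s/M+v\cdot u .
\]
By \eqref{slow}, $dE^0/dt=\int\mu\cdot\pa_tu+M\beta\pa_ts$ up to a small term. By \eqref{split},
\[
\pa_tu=-\nabla\beta-Y+\bP J+\bQ\Upsilon_2,\qquad J=\om(u-\pa_t\xi)^\perp+(\curl u)v^\perp-(\pa_t\om)\xi^\perp .
\]
The terms $\int\mu\cdot\nabla\beta$ and $\int\beta\dv\mu$ cancel. By \eqref{xi}, $\|J\|\la M(\|a\|+\|\Upsilon\|)$ and $\|\mu-b\nabla\varphi\|\la M\|a\|$. Hence $\int\mu\cdot\bP J=\int(\mu-b\nabla\varphi)\cdot\bP J$ is small.

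Since $\curl u=-\dv(\om\xi)=Ms\zeta-\rho\xi\cdot\nabla\zeta$, we have $Y=\zeta\mu^\perp-\rho(\xi\cdot\nabla\zeta)v^\perp$. So, by \eqref{xi} and up to small terms,
\[
\frac{dE^0}{dt}=-\int\mu\cdot Y=\int\rho^2(\xi\cdot\nabla\zeta)(v^\perp\cdot\pa_t\xi).
\]
The skew part of the matrix $\rho^2\nabla\zeta\otimes v^\perp$ is proportional to $v\cdot\nabla\zeta=\rho^{-1}\curl R-\pa_t\zeta=O_*(\ep)$. Its contribution is therefore small. If $\Xi$ is the symmetric part, then $E_t=E^0-\frac12\int\xi\cdot\Xi\xi$ has a small derivative. It is comparable to $\|a\|^2$ by \eqref{xi}.
\end{proof}

We now describe how $\varpi$ drives $a$. Let $\mathsf H^j$ be the space of pairs $c=(q,\nabla\psi)\in H^j$ with $\int q=0$. Give $\mathsf H^0$ the scalar product $(a,c)=\int sq+b\nabla\varphi\cdot\nabla\psi$. The operator
\[
\cJ c=(\dv(b\nabla\psi),\nabla q),\qquad c\in\mathsf D=\{c\in\mathsf H^1:\pa_n\psi=0\},
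\]
is skew-adjoint and invertible. By Lemma \ref{lell},
\begin{equation}\label{Jinv}
\|\nabla\cJ^{-1}c\|_j+\ep\|\cJ^{-1}c\|\lesssim\|c\|_j .
\end{equation}
Testing \eqref{lin} with a fixed $c\in\mathsf D$ gives
\begin{equation}\label{weak0}
\frac d{dt}(a,c)=\frac1M(a,\cJ c)+\mathfrak b(s,u;c)+\int\Upsilon_1q+b\Upsilon_2\cdot\nabla\psi,
\end{equation}
where
\[
\mathfrak b(s,u;c)=\int s\,v\cdot\nabla q+u\cdot\mathsf m-(\curl u)\,bv^\perp\cdot\nabla\psi,\qquad
\mathsf m=Mh\nabla q+b\om\nabla^\perp\psi+v\dv(b\nabla\psi).
\]
Let $\kappa$ be a sum of fixed smooth cutoffs centered at the points $z_i/\ep$, equal to $1$ on $\cO$. If $\varpi$ is supported in $\cO$, then \eqref{split} gives $\mathfrak b(s,u;c)=(a,\cV c)+\int\varpi\,\cC c$, with
\begin{align*}
\cC c&=\kappa\,(\bK^*\mathsf m-bv^\perp\cdot\nabla\psi),\\
\cV c&=\big(v\cdot\nabla q+M\bN J-\text{mean},\ \bQ(\mathsf m/b)\big),\qquad
J=\zeta\big(b\,(\bP(\mathsf m/b))^\perp-\nabla(bv^\perp\cdot\nabla\psi)\big).
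\end{align*}
For scalar functions $q$ we also put $\cT q=\kappa\,(v\cdot\nabla q-\bK^*(\rho q\nabla\zeta))$. By Lemma \ref{lell} and \eqref{slow}, these operators and all their time derivatives satisfy, for $j\ge0$,
\begin{equation}\label{ops}
\|\cC c\|_{j+1}\la\|\nabla c\|_j+\ep\|c\|,\qquad\|\cV c\|_j\la\|c\|_{j+1},\qquad\|\cT q\|_j\la\|q\|_{j+1}.
\end{equation}
If $u\cdot n=0$ and $c\in\mathsf D$, an integration by parts gives $|\mathfrak b(s,u;c)|\la\|(s,u)\|_1\|c\|$. By duality and \eqref{Jinv},
\begin{equation}\label{ops0}
\|\cC c\|\la\|c\|,\qquad\|\cJ^{-1}\cV c\|\la\ep^{-1}\|c\|\qquad\text{for }c\in\mathsf D .
\end{equation}

\begin{lem}\label{lslave}
There are operators $\cS_t:\mathsf H^0\to L^2$ of norm $O_*(M)$, whose adjoints map $L^2$ boundedly into $\mathsf D$, such that
\[
\big\|\big(\cS(M^{-1}\cJ+\cV)+\cC-\cT\cS-\pa_t\cS\big)c\big\|\le\ep^4\|c\|\qquad\text{for }c\in\mathsf D .
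\]
\end{lem}

\begin{proof}
Define
\[
\cB_0=\cC,\qquad\cS_l=-M\cB_l\cJ^{-1},\qquad\cB_{l+1}=\cS_l\cV-\cT\cS_l-\pa_t\cS_l .
\]
We claim that $\cS_l$ and its time derivatives map $\mathsf H^j$ to $H^{j+1}$, for all $j\ge0$, with norm $O_*(M(M/\ep)^l)$. For $l=0$ this follows from \eqref{Jinv} and \eqref{ops}. If it holds for $l$, then by \eqref{ops} $\cB_{l+1}$ and its time derivatives map $\mathsf H^{j+1}$ to $H^{j+1}$ with the same bound. Composition with $M\cJ^{-1}$ gives the claim for $l+1$.

Next, $\|\cB_lc\|\la(M/\ep)^l\|c\|$ on $\mathsf D$. This follows by induction from the claim, from \eqref{ops0}, and from $\cS_l\cV=-M\cB_l\cJ^{-1}\cV$. In particular $\cS_l^*=M\cJ^{-1}\cB_l^*$ maps $L^2$ into $\mathsf D$.

For $\cS=\sum_{l<n}\cS_l$, the operator in the statement telescopes to $\cB_n$. Since $M/\ep\le\ep^\sigma$, it suffices to take $n\sigma>4$.
\end{proof}

\begin{prop}\label{plin}
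There is $C_1$, independent of $\nu$, with the following property. Let $(s,u)$ solve \eqref{lin} on $[0,t_1]\subset[0,t_\ep]$, with $\|(s,u)\|_2\le1$ and $\supp\curl u\subset\bigcup_iX_i(D_{3/2})$. If $\|\Upsilon\|_1\la\ep^\nu$ and $\|(s,u)(0)\|_1\la\ep^\nu$, then $\|(s,u)(t)\|\le\ep^{\nu-C_1}$ on $[0,t_1]$.
\end{prop}

\begin{proof}
Step 1. The equation for $\varpi$. Put $\mathsf Lq=\pa_tq+\dv(qv)$ and
\[
e=u-\pa_t\xi-v\cdot\nabla\xi+\xi\cdot\nabla v .
\]
The divergence of the skew tensor $q(v\otimes\xi-\xi\otimes v)$ is divergence free. Hence, for any $q$,
\[
\mathsf L\dv(q\xi)=\dv(q(u-e))+\dv(\xi\,\mathsf Lq).
\]
We use this with $q=\rho$ and $q=\om$, for which $\mathsf L\rho=0$ and $\mathsf L\om=\curl R$. Together with \eqref{lin} it gives
\begin{equation}\label{varpi}
\dv(\rho e)=M\Upsilon_1,\qquad
\mathsf L\varpi+\rho e\cdot\nabla\zeta=\curl\Upsilon_2+\dv(\xi\curl R)-M\zeta\Upsilon_1 .
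\end{equation}
The last right side is $O_*(\ep^\nu)$ in $L^2$. By \eqref{split} and \eqref{xi},
\begin{equation}\label{eest}
\|e-\bK\varpi\|_{L^2(\cO)}\la\gamma:=M\|a\|+M^2\|\varpi\|+\ep^\nu .
\end{equation}
Therefore, for a fixed test function $q$,
\begin{equation}\label{weak1}
\frac d{dt}\int\varpi q=\int\varpi\,\cT q+\int F_0q,\qquad\|F_0\|\la\gamma .
\end{equation}

Now write \eqref{varpi} for $\eta_i=(\varpi/\rho)\circ X_i$. Let $\hat e=(\nabla X)^{-1}e\circ X$, so that $(e\cdot\nabla\zeta)\circ X=-w\,y\cdot\hat e$. By the first identity in \eqref{varpi} and the divergence theorem, the angular mean of $y\cdot\hat e$ is $O_*(\ep^\nu)$. By \eqref{pull}, \eqref{eest} and Proposition \ref{papp}(b),
\[
\pa_t\eta+\Lambda\pa_\theta\eta=w(\pa_\theta\cG\eta+F)+F',\qquad\Pi F=F,\quad\|F\|\la\gamma,\quad\|F'\|\la\ep^\nu .
\]
Consequently $\eta=\eta^f+wg$, where
\[
(\pa_t+\Lambda\pa_\theta)\eta^f=F',\quad\eta^f(0)=\eta(0),\qquad(\pa_t+\Lambda\pa_\theta)g=\pa_\theta\cG\eta+F,\quad g(0)=0 .
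\]
Here $\|\eta^f\|\le\ep^{\nu-3}$, $g\in H$, and
\begin{equation}\label{geq}
\pa_tg+\pa_\theta Ag=F+\pa_\theta\cG\eta^f .
\end{equation}

Step 2. Removal of the slaved wave. Put $a'=a-\cS^*\varpi\in\mathsf D$. By \eqref{weak0}, \eqref{weak1} and Lemma \ref{lslave},
\[
\frac d{dt}(a',c)=\big(a',(M^{-1}\cJ+\cV)c\big)+(\Upsilon',c),\qquad\|\Upsilon'\|\la\ep^4\|\varpi\|+M\gamma+\ep^\nu .
\]
This is \eqref{weak0} for the pure wave $a'$, with source $\Upsilon'$. So Lemma \ref{lwave} applies to $a'$.

Step 3. Conclusion. Put
\[
\cE=\cN_t(g)+\ep^{-2}E_t(a')+\ep^{2\nu-10}.
\]
Then $\|\varpi\|\lesssim\sqrt\cE$, $\|\eta^f\|\le\ep^2\sqrt\cE$ and $\|a\|\la\|a'\|+M\|\varpi\|\la\ep\sqrt\cE$. Hence $\gamma\la\ep^{2+\sigma}\sqrt\cE$ and $\|\Upsilon'\|\la\ep^{3+\sigma}\sqrt\cE$. Lemma \ref{lvort}, applied to \eqref{geq}, and Lemma \ref{lwave} now give
\[
\frac{d\cE}{dt}\lesssim\ep^2L\,\cE .
\]
As $t_1\le T\ep^{-2}$, we obtain $\cE\le2\ep^{2\nu-10-CT}$. Finally, $\|(s,u)\|\la\|a\|+\|\varpi\|$ by \eqref{split}.
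\end{proof}

\section{Proof of Main Results}

Initial data in $H^k$ are called compatible if the functions $\pa_t^jv(0)$, $0\le j\le k-1$, computed from the equations, are tangent to the boundary. We use the local theory of \cite{BdV,BdV2,Sch}, in which the bottom enters as a smooth force. For $k\ge3$, compatible data in $H^k$ with $\inf\rho>0$ give a unique solution in $\bigcap_jC^j([0,t_0];H^{k-j})$. For fixed $\ep$ and $M$, the time $t_0$ is bounded below in terms of $\inf\rho$ and the $H^k$ norm of the data.

\begin{prop}\label{pnon}
Let $k\ge4$. There is $C_2$ such that the following holds for all large $\nu$ and small $\ep$. Let $(h(0)+s_0/M,\,v(0)+u_0)$ be compatible, with
\[
\int s_0=0,\qquad\supp\curl u_0\subset\bigcup_iX_i(D_{5/4}),\qquad\|(s_0,u_0)\|_k\le2\ep^\nu .
\]
Then the corresponding solution $(h+s/M,\,v+u)$ of \eqref{ssw} exists on $[0,t_\ep]$. It satisfies $\|(s,u)\|_k\le\ep^{\nu-C_2}$, and its vorticity is supported in $\bigcup_iX_i(D_{3/2})$.
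\end{prop}

\begin{proof}
Put $\tilde\rho=\rho+Ms$, $\tilde v=v+u$, $\tilde\om=\curl\tilde v$ and $\tilde Y=(\curl u)\tilde v^\perp+\om u^\perp$. Then
\begin{equation}\label{non}
M\pa_ts+\dv(\tilde\rho u+Msv)=0,\qquad
\pa_tu+\tilde Y+\nabla\Big(\frac sM+v\cdot u+\frac{|u|^2}2\Big)=-R .
\end{equation}
Define
\[
\cX=\|(s,u)\|_k,\qquad\ell=\|(s,u)\|_{k-1}+\|\curl u\|_{k-1}+\ep^\nu .
\]
Suppose that $\cX\le\ep^{2\nu/3}$ on $[0,t_1]$, so that $\cX^2\le\ep^\nu$. We prove that $\cX\le\ep^{\nu-C_2}$ there. For $\nu>3C_2$, a continuity argument then gives the proposition. Suprema below are taken over $[0,t_1]$.

Step 1. The vorticity. The function $\tilde\zeta=\tilde\om/\tilde\rho$ is transported by $\tilde v$. In the coordinates $y$ this velocity is $W_i+(\nabla X_i)^{-1}u\circ X_i$, which differs from $\Lambda_iy^\perp$ by $O_*(\ep^{2\nu/3})$. So the support of $\tilde\zeta$ stays in $\bigcup_iX_i(D_{3/2})$.

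Let $\Theta_t$ be the flow of $\Lambda_iy^\perp$. It rotates each circle by the angle $\int_0^t\Lambda_i$. Hence $\Theta_t^{\pm1}$ are bounded in $C^k$ by $\ep^{-C}$, and $f_i\circ\Theta_t=f_i$. The function $\tilde\zeta\circ X_i\circ\Theta_t=f_i+\check\eta$ is transported by a field $\check u$ with $\|\check u\|_{k-1}\le\ep^{-C}(\|u\|_{k-1}+\ep^\nu)$. Since $k-1\ge3$, the usual transport estimate gives
\[
\frac d{dt}\|\check\eta\|_{k-1}\lesssim\|\check u\|_{k-1}(1+\|\check\eta\|_{k-1}).
\]
For large $\nu$ we have $\int_0^{t_1}\|\check u\|_{k-1}dt\le1$. As $\curl u=\tilde\rho(\tilde\zeta-\zeta)+Ms\zeta$, we conclude that
\begin{equation}\label{ell}
\sup\ell\le\ep^{-C}\big(\sup\|(s,u)\|_{k-1}+\ep^\nu\big).
\end{equation}

Step 2. The waves. Put $\pa=M\pa_t$. By \eqref{non}, its curl and induction on $j$,
\begin{equation}\label{dt}
\|\pa^j(s,u)\|_{l-j}\la\|(s,u)\|_l+\ep^\nu\quad(j\le l\le k),\qquad
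\|\pa^j\curl u\|_{k-1-j}\la\ell\quad(j<k).
\end{equation}
Here and below, terms that are at least quadratic in $(s,u)$ are bounded by $O_*(\cX^2)$, using the Gagliardo--Nirenberg inequalities. In particular $\|\pa^{k-1}\tilde Y\|\la\ell$. Write $s_k=\pa^ks$ and $\pa^ku=u_k+\nabla\varphi_k$, with $u_k=\bP\pa^ku$. The second equation of \eqref{non} gives
\begin{equation}\label{uk}
\|u_k\|\la\ell,\qquad\|\nabla\varphi_k+\nabla q\|\la\ell,\qquad\|q\|\la\ell,
\end{equation}
where $q=\pa^{k-1}(s+Mv\cdot u+M|u|^2/2)$.

Apply $\pa^k$ to \eqref{non} and project the second equation by $\bQ$. We claim that
\begin{equation}\label{top}
\begin{cases}
M\pa_ts_k+\dv(\tilde\rho\nabla\varphi_k+Ms_k\tilde v)=MF_1,\\
\pa_t\nabla\varphi_k+\nabla(s_k/M+\tilde v\cdot\nabla\varphi_k)=F_2,
\end{cases}
\qquad\|F_1\|+\|F_2\|\la\ep^{2+\sigma}\cX+\ell .
\end{equation}
The linear commutator terms contain one of the factors $\pa^jv$, $\pa^j\om$ or $M^{-1}\pa^j\rho$ with $j\ge1$. These are $O_*(M\ep)$ by \eqref{slow}, and they multiply derivatives of $(s,u)$ of order at most $k$. The quadratic commutator terms are $O_*(\cX^2)$. Three terms remain.

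The first is $M^{-1}\dv(\tilde\rho u_k)=b\,u_k\cdot\nabla((Mh+s)/b)$, which is $O_*(\ell)$ in $L^2$.

The second is $\bQ(\tilde\om\nabla^\perp\varphi_k)$. For any $\vartheta$ we have $\int b\om\nabla^\perp q\cdot\nabla\vartheta=-\int q\nabla^\perp(b\om)\cdot\nabla\vartheta$. So this term is $O_*(\ell)$ by \eqref{uk}.

The third is the projection by $\bQ$ of
\[
(\curl u_k)\tilde v^\perp+\tilde\om u_k^\perp+\nabla(\tilde v\cdot u_k)=\tilde v\cdot\nabla u_k+u_k\cdot\nabla\tilde v .
\]
Since $\dv(bu_k)=0$,
\[
b(\tilde v\cdot\nabla u_k-u_k\cdot\nabla\tilde v)=\nabla^\perp(b\,\tilde v^\perp\cdot u_k)-u_k\dv(b\tilde v).
\]
The function $\tilde v^\perp\cdot u_k$ vanishes on the boundary, so the first term on the right is orthogonal to all gradients. Hence the third term is $O_*(\|u_k\|)$. This proves \eqref{top}.

The energy $E_k=\frac12\int\tilde\rho|\nabla\varphi_k|^2+2Ms_k\tilde v\cdot\nabla\varphi_k+s_k^2$ is comparable to $\|(s_k,\nabla\varphi_k)\|^2$. Multiply the equations in \eqref{top} by $s_k/M+\tilde v\cdot\nabla\varphi_k$ and $\tilde\rho\nabla\varphi_k+Ms_k\tilde v$, and integrate. (At this regularity \eqref{top} holds weakly, and the computation is justified by mollifying in time.) Since $\|\pa_t\tilde\rho\|_{L^\infty}+M\|\pa_t\tilde v\|_{L^\infty}\la\ep^{2+\sigma}$, we get
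\begin{equation}\label{Ek}
\frac d{dt}\sqrt{E_k}\la\ep^{2+\sigma}\big(\sqrt{E_k}+\cX\big)+\ell .
\end{equation}

To recover the space derivatives, solve \eqref{non} for $\dv u$ and $\nabla s$. Lemma \ref{lell}(i) and \eqref{dt} give, for $j<k$,
\[
\|\pa^j(s,u)\|_{k-j}\la\|\pa^{j+1}(s,u)\|_{k-j-1}+\ell+M\cX .
\]
Iterating and absorbing $M\cX$, we find $\cX\la\sqrt{E_k}+\ell$. By \eqref{Ek}, Gronwall's inequality and \eqref{ell},
\[
\sup\cX\le\ep^{-C}\big(\sup\|(s,u)\|_{k-1}+\ep^\nu\big).
\]
Interpolation of $H^{k-1}$ between $L^2$ and $H^k$ then yields
\begin{equation}\label{high}
\sup\cX\le\ep^{-C}\big(\sup\|(s,u)\|+\ep^\nu\big).
\end{equation}

Step 3. The system \eqref{non} is \eqref{lin} with $\Upsilon_1=-\dv(su)$ and $\Upsilon_2=-R-u\cdot\nabla u$. Thus $\|\Upsilon\|_1\la\ep^\nu$, and Proposition \ref{plin} gives $\sup\|(s,u)\|\le\ep^{\nu-C_1}$. Together with \eqref{high}, this is the required bound.
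\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
Fix $\nu$ large, in particular $\nu>C_2+3$. Let $Z$ solve $\dot Z=\ep V(Z)$ with $Z(0)=Z^0$, up to the time $T\ep^{-2}$ or until it leaves $\cK$. Apply Proposition \ref{pnon} to the data of Lemma \ref{lcomp}, and return to the original variables. There $\dot z_i=V_i/\ep$, so (i) is Proposition \ref{pV}. Since $\curl u_0=0$, the initial circulations are $\Gamma_i$, and they are conserved. The rest of (ii), and (iii), follow from Proposition \ref{papp}(c), the bound on $\|(s,u)\|_k$ and Sobolev's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
For (a) and (b), let $\cK$ be a compact neighborhood of the trajectory $Z^*$, and apply Gronwall's inequality to Theorem \ref{Th1}(i). In (a) the vector field does not depend on $\ep$, and we use the theorem with $\de/2$. In (b) it is $L$ times Richardson's field plus $O(1)$.

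For (c), choose $r>0$ so small that the components of $\{|b-b(z_i^0)|\le r\}$ containing the $z_i^0$ are disjoint compact subsets of $\Om$. Let $\cK$ be a product of disjoint compact neighborhoods of them. The term of order $L$ in $\dot z_i$ is tangent to the level lines of $b$. So $\frac d{dt}b(z_i)=O(1)$, and $z_i$ stays in its component for a time independent of $\ep$. If $m=1$, then $\frac d{dt}\cH_\ep(Z)=O(\ep^{1-\de}L)$. Hence $b(z_1(t))=b(z_1^0)+O(1/L)$ on any fixed interval.
\end{proof}

\section{Further Results}

The solutions of Theorem \ref{Th1} are not isolated. We state this in the original variables.

\begin{thm}\label{Th5.1}
In Theorem \ref{Th1} there is $\nu$, independent of $\ep$ and $Fr$, with the following property. Let $(h_0',v_0')$ be compatible data with $\int h_0'=\int h(0)$, with $\curl v_0'$ supported in the discs $B(z_i^0,\frac98\ep/\sqrt{b(z_i^0)})$, and with
\[
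Fr\,\|h_0'-h(0)\|_{H^k(\Om)}+\|v_0'-v(0)\|_{H^k(\Om)}\le\ep^\nu .
\]
Then the corresponding solution exists on $[0,T_\ep]$. It satisfies {\rm(ii)} and {\rm(iii)} with the same curve $Z$, except that the circulations are $\Gamma_i+O(\ep^\nu)$.
\end{thm}

\begin{proof}
After scaling, these data satisfy the assumptions of Proposition \ref{pnon}.
\end{proof}

As in the stationary theory of \cite{CL}, vortices can also be held in place by the bottom. For $Fr>0$ we obtain this up to an arbitrary power of $\ep$.

\begin{thm}\label{Th5.2}
Let $\bar z_1,\dots,\bar z_m$ be distinct nondegenerate critical points of $b$ in $\Om$. Let $p>2$, $T>0$ and $n\ge1$. For small $\ep$ and $0<Fr\le\ep^p$, there is a solution as in Theorem \ref{Th1} on all of $[0,T]$ for which $Z$ is constant, $|z_i-\bar z_i|\le C/L$, and $\|v(t)-v(0)\|_{H^k(\Om)}\le\ep^n$.
\end{thm}

\begin{proof}
By Proposition \ref{pV}, $V/(\ep L)$ differs from Richardson's field by $O(1/L)$ in $C^1$. So $V$ has a zero $Z^0$ within $O(1/L)$ of $(\bar z_1,\dots,\bar z_m)$. The approximate solution at $Z^0$ does not depend on time. Apply Proposition \ref{pnon} with $\nu>C_2+n+k+1$.
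\end{proof}

\section{Technical Estimates}

This section contains the elliptic estimates, the properties of $A_i^0$, the expansion of $V$ and the choice of initial data.

\begin{lem}\label{lell}
The following estimates hold on $\Om_\ep$ for every $j\ge0$. The discs of $\cO$ may be enlarged by any fixed factor.

\noindent{\rm(i)} $\bP$ and $\bQ$ are bounded on $H^j$, uniformly in $\ep$. If $\int q=0$, then $\ep\|q\|\lesssim\|\nabla q\|$, and the solution of $\dv(b\nabla\vartheta)=q$, $\pa_n\vartheta=0$ satisfies $\|\nabla^2\vartheta\|_j+\ep\|\nabla\vartheta\|\lesssim\|q\|_j$. If $u\cdot n=0$, then $\|u\|_{j+1}\lesssim\|\dv u\|_j+\|\curl u\|_j+\|u\|_j$.

\noindent{\rm(ii)} $\|q\|_{L^2(\cO)}\la\|\nabla q\|+\ep\|q\|$ and $\|\bK^*J\|_{H^{j+1}(\cO)}\la\|J\|_j$.

\noindent{\rm(iii)} If $q$ and $J$ are supported in $\cO$, then $\|\bK q\|_{j+1}\la\|q\|_j$ and $\|\bN J\|_{j+1}\la\|J\|_j$.

\noindent The bounds for $\bP,\bQ,\bK,\bN$, Poincar\'e's inequality and $\ep|\nabla\vartheta|_j\lesssim|q|_j$ also hold in the norms $|\cdot|_j$, with the same index on both sides.
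\end{lem}

\begin{proof}
Part (i) is obtained by scaling the standard estimates in $\Om$. The embedding $H^1(\Om)\subset L^r(\Om)$ and H\"older's inequality give the first bound in (ii) with the constant $C_r\ep^{-2/r}$, for any $r<\infty$. The function $\bK^*J$ vanishes on the boundary and $\nabla^\perp\bK^*J=-b\bP(J/b)$, so the second bound follows from the first and (i).

In $\Om$, the operators $\bK$ and $\bN$ map $L^r$ into $W^{1,r}\subset L^2$ for every $r>1$. Scaling gives the $L^2$ bounds in (iii) with the constant $C_r\ep^{-2+2/r}$. Derivatives are then estimated by (i).

Finally, in the coordinates $\mathsf T_Z$ these boundary value problems are posed on $\Om$, with coefficients that are smooth in $(Z,x)$ and independent of $\ep$. Their solution operators are therefore smooth in $Z$, and the $Z$-derivatives obey the same bounds.
\end{proof}

\begin{lem}\label{lA}
Omit the index $i$. If $\Pi g=g$, then
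\[
\int w\,g\,A^0g+\Big|\int w\,y\,g\Big|^2\gtrsim\int|w|g^2 .
\]
Moreover, for every $j$, the map $(g,c)\mapsto A^0g+c\cdot y$ is an isomorphism from $\{g\in\Pi H^j(D_2):\int wyg=0\}\times\R^2$ onto $\Pi H^j(D_2)$.
\end{lem}

\begin{proof}
We may assume $f\ge0$. On the $l$-th angular mode, convolution with $N$ has the kernel
\[
k_l(r,r')=\frac1{2|l|}\Big(\frac{\min(r,r')}{\max(r,r')}\Big)^{|l|}
\]
with respect to $r'dr'$. Differentiating $N*f$ shows that $A^0y_1=A^0y_2=0$, that is, $r\Lambda^0(r)=\int k_1(r,r')w(r')r'^2dr'$. Hence on the modes $l=\pm1$ the first form is a positive multiple of
\[
\iint k_1(r,r')w(r)w(r')r^2r'^2\Big|\frac{g(r)}r-\frac{g(r')}{r'}\Big|^2drdr' .
\]
This is nonnegative, and it vanishes only if $g/r$ is constant on $\{w>0\}$. For $|l|\ge2$ we have $0\le k_l\le k_1/2$, so the form is at least $\frac12\int w\Lambda^0|g|^2$. Since $\Lambda^0$ is bounded below and $A^0-\Lambda^0$ is compact, the inequality follows.

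For the same reason $A^0$ is Fredholm of index zero on $\Pi H^j(D_2)$. If $A^0g=0$, then $g=c\cdot y$ on $\{w>0\}$ for some $c$. Thus $\Lambda^0(g-c\cdot y)=0$, and $g=c\cdot y$ on $D_2$. By symmetry the range is $\{q:\int wyq=0\}$, and the linear functions form a complement to it.
\end{proof}

\begin{prop}\label{pV}
For every $j$, $\big|\Gamma_ib_iV_i+\ep\nabla_{z_i}^\perp\cH_\ep\big|_j\la\ep^2$.
\end{prop}

\begin{proof}
Integrate $v\circ X_i=\cD X_i+(W_i\cdot\nabla)X_i$ against $f_i\,dy$. By Proposition \ref{papp}, $\dv(f_iW_i)=O_*(\ep^\nu)$, $\cD X_i=V_i+O_*(\ep^2)$ and $v=\bK\om+O_*(M^2)$. With $x=\ep X_i(y)$, $x'=\ep X_l(y')$, and $b$ in the original variables, we obtain
\[
\Gamma_iV_i=-\ep\sum_l\iint\frac{\nabla_x^\perp G(x,x')}{b(x)}f_i(y)f_l(y')\,dydy'+O_*(\ep^2).
\]
All equalities below hold up to $O_*(\ep^2)$, in every norm $|\cdot|_j$. The terms with $l\ne i$ and the term $G_0$ give
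\[
-\frac\ep{b_i}\nabla_{z_i}^\perp\Big(\frac12\Gamma_i^2G_0(z_i,z_i)+\sum_{l\ne i}\Gamma_i\Gamma_lG(z_i,z_l)\Big).
\]
For $l=i$ we have $\nabla_xG_1=\nabla b(z_i)/4\pi+O(\ep)$ and
\[
-\ln|x-x'|=L+\frac12\ln b_i-\ln|y-y'|+O_*(\ep).
\]
So the term in which the derivative falls on $G_1$ gives
\[
-\frac{\ep\Gamma_i^2}{4\pi b_i}\Big(L+\frac12\ln b_i+c_i\Big)\nabla^\perp b(z_i).
\]
In the remaining term we symmetrize in $(y,y')$. With $\mathsf e=(y-y')/|y-y'|$, it equals
\begin{align*}
&\frac\ep2\iint G_1\Big(\frac1{b(x)}-\frac1{b(x')}\Big)\frac{(x-x')^\perp}{|x-x'|^2}f_i(y)f_i(y')\,dydy'\\
&\qquad=-\frac\ep{4\pi b_i}\iint(\nabla b(z_i)\cdot\mathsf e)\,\mathsf e^\perp f_i(y)f_i(y')\,dydy'=-\frac{\ep\Gamma_i^2}{8\pi b_i}\nabla^\perp b(z_i),
\end{align*}
because $f_i$ is radial. The three contributions add up to $-\ep b_i^{-1}\nabla_{z_i}^\perp\cH_\ep$.
\end{proof}

\begin{lem}\label{lcomp}
There is $(s_0,u_0)$ with $\int s_0=0$, $\curl u_0=0$ and $\|(s_0,u_0)\|_k\le\ep^\nu$ such that $(h(0)+s_0/M,\,v(0)+u_0)$ is compatible.
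\end{lem}

\begin{proof}
Let $d$ be the distance to $\pa\Om_\ep$, and take $u_0=\nabla\varphi_0$ with $\pa_d\varphi_0=0$ on the boundary. Since $v\cdot n=0$ for all $t$, we need $n\cdot(M\pa_t)^ju=0$ on the boundary at $t=0$, for $1\le j\le k-1$. These derivatives are computed from \eqref{non}.

As $\tilde v\cdot n=0$, on the boundary the coefficient of $\pa_d$ in \eqref{non} only exchanges $s$ and $u\cdot n$, with the factors $1$ and $\tilde\rho$ up to sign. So the $j$-th condition is an equation for $\pa_d^js_0$ if $j$ is odd, and for $\pa_d^{j+1}\varphi_0$ if $j$ is even. The coefficient of this unknown is $\pm\tilde\rho^{\lfloor j/2\rfloor}$. The other terms are polynomials in the derivatives of $R$, the lower normal derivatives of $(s_0,u_0)$ and their tangential derivatives. They have coefficients $O_*(1)$ and no constant term.

Set the remaining normal derivatives of $s_0$ and $\varphi_0$ equal to zero, and solve these equations in turn. By Proposition \ref{papp}(b), the solutions are $O_*(\ep^{\nu+2})$ in every Sobolev norm on the boundary. Let $s_0$ and $\varphi_0$ be the resulting Taylor polynomials in $d$, cut off to $\{d<1\}$. Finally, correct the mean of $s_0$ by a multiple of a fixed bump function of $d$ supported in $\{1<d<2\}$.
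\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} V. I. Arnold, Conditions for nonlinear stability of stationary plane curvilinear flows of an ideal fluid, Dokl. Akad. Nauk SSSR 162 (1965), 975--978.

\bibitem{BEY} A. Barsony-Nagy, J. Er-El and S. Yungster, Compressible flow past a contour and stationary vortices, J. Fluid Mech. 178 (1987), 367--378.

\bibitem{BdV} H. Beir\~ao da Veiga, On the barotropic motion of compressible perfect fluids, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 8 (1981), 317--351.

\bibitem{BdV2} H. Beir\~ao da Veiga, Perturbation theorems for linear hyperbolic mixed problems and applications to the compressible Euler equations, Comm. Pure Appl. Math. 46 (1993), 221--259.

\bibitem{BM} E. G. Broadbent and D. W. Moore, Acoustic destabilization of vortices, Philos. Trans. Roy. Soc. London A 290 (1979), 353--371.

\bibitem{CL} D. Cao and Z. Liu, Multiple vortices for the shallow water equation, arXiv:1301.6420.

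\bibitem{CW} D. Cao and G. Wang, Global persistence of nearly radial concentrated vortices in a bounded domain, arXiv:2609.00645.

\bibitem{DPMW} J. D\'avila, M. del Pino, M. Musso and J. Wei, Gluing methods for vortex dynamics in Euler flows, Arch. Ration. Mech. Anal. 235 (2020), 1467--1530.

\bibitem{DeV} J. Dekeyser and J. Van Schaftingen, Vortex motion for the lake equations, Comm. Math. Phys. 375 (2020), 1459--1501.

\bibitem{DV} S. De Valeriola and J. Van Schaftingen, Desingularization of vortex rings and shallow water vortices by a semilinear elliptic problem, Arch. Ration. Mech. Anal. 210 (2013), 409--450.

\bibitem{Fo} R. Ford, The instability of an axisymmetric vortex with monotonic potential vorticity in rotating shallow water, J. Fluid Mech. 280 (1994), 303--334.

\bibitem{Ga} T. Gallay, Interaction of vortices in weakly viscous planar flows, Arch. Ration. Mech. Anal. 200 (2011), 445--490.

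\bibitem{GS} T. Gallay and V. \v Sver\'ak, Arnold's variational principle and its application to the stability of planar vortices, Anal. PDE 17 (2024), 681--722.

\bibitem{HLM} L. E. Hientzsch, C. Lacave and E. Miot, Dynamics of several point vortices for the lake equations, Trans. Amer. Math. Soc. 377 (2024), 203--248.

\bibitem{Ho} L. H\"ormander, The Analysis of Linear Partial Differential Operators III, Springer, 1985.

\bibitem{KM} S. Klainerman and A. Majda, Singular limits of quasilinear hyperbolic systems with large parameters and the incompressible limit of compressible fluids, Comm. Pure Appl. Math. 34 (1981), 481--524.

\bibitem{Kr} H.-O. Kreiss, Problems with different time scales for partial differential equations, Comm. Pure Appl. Math. 33 (1980), 399--439.

\bibitem{MP} C. Marchioro and M. Pulvirenti, Vortices and localization in Euler flows, Comm. Math. Phys. 154 (1993), 49--61.

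\bibitem{Me} D. Meyer, Long time confinement of multiple concentrated vortices, arXiv:2506.01477.

\bibitem{MoP} D. W. Moore and D. I. Pullin, The compressible vortex pair, J. Fluid Mech. 185 (1987), 171--204.

\bibitem{R} G. Richardson, Vortex motion in shallow water with varying bottom topography and zero Froude number, J. Fluid Mech. 411 (2000), 351--374.

\bibitem{Sch} S. Schochet, The compressible Euler equations in a bounded domain: existence of solutions and the incompressible limit, Comm. Math. Phys. 104 (1986), 49--75.

\end{thebibliography}

\end{document}
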